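# Polar sets and self-intersection local times for superprocesses with dependent spatial motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines which sets are hit by a superprocess with dependent spatial motion, and in which dimensions such a process intersects itself. The particles may be carried by a common stochastic flow, and all coefficients may depend on the past of the whole population. For a uniformly elliptic, Dini continuous diffusion matrix, the probability that the graph meets a compact set is shown to be comparable to a parabolic Riesz capacity. The Dini condition cannot be weakened. The $k$-fold self-intersection local time off the diagonal is constructed whenever $k(d-4)<d$, and in all other dimensions, the critical ones included, there are no $k$-multiple points. No log-Laplace equation is available, and an explicit random supersolution is used in its place.

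*AMS subject classifications.* Primary 60J68, 60J45; secondary 60G57, 60J55.

*Key words and phrases.* Superprocess, stochastic flow, interaction, polar set, capacity, self-intersection local time.

## 1. Introduction

The intersection properties of super-Brownian motion are well understood. Dynkin (1988) constructed its self-intersection local times (SILT) away from the diagonal, and the diagonal was treated by Adler and Lewin (1992) and Rosen (1992). Dawson, Iscoe and Perkins (1989) and Perkins (1990) showed that $k$-multiple points occur exactly when $k(d-4)<d$. Dynkin (1991, 1992) then identified the polar sets of the range and of the graph as the null sets of explicit capacities. The difficult half of his theorem, that a set of zero capacity is not hit, passes through the log-Laplace equation to the removable singularity theorems of Baras and Pierre (1984a, b). Quantitative versions appear in Marcus and Véron (2010) and Bai, Delmas and Hu (2024), and a lattice analogue in Asselah, Schapira and Sousi (2023). In all of these models distinct families evolve independently.

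Much less is known without this independence. In the models of Wang (1998) and Skoulakis and Adler (2001) the particles share a random medium. In those of Perkins (1992) and Méléard and Roelly (1993) their motion depends on the state of the population, and Gill (2009) combined the two effects. For population-dependent motion, López (1996) studied densities and local times in dimension one. For a common medium, Dawson, Vaillancourt and Wang (2019a, b) constructed a jointly continuous local time when $d\le3$. The starting point of the present paper is the work of Heuser (2012), who constructed a generalized SILT over a stochastic flow for $d\le3$ from explicit fourth moments. To our knowledge, neither the polar sets nor the exact dimensions for multiple points have been determined for these classes. Over a flow there is still a conditional log-Laplace equation [Xiong (2004)]. When the diffusion matrix depends on the population there is in general no such equation, and there are no closed moment formulae.

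We settle both questions for every solution of a martingale problem that covers the uniformly elliptic versions of all these models. Theorem 4.1 shows that the graph hits a compact set with probability comparable to its capacity. The range and the support at a fixed time then have the same polar sets as those of super-Brownian motion (Corollary 4.2). The only regularity required is Dini continuity of the diffusion matrix, and Theorem 4.3 shows that no weaker modulus suffices. Theorems 5.1 and 5.2 construct the generalized SILT of every order, and show that it can be carried by a compact set exactly when that set can contain intersection points. In particular, the twofold SILT is nontrivial for $d\le7$, and there are no double points for $d\ge8$.

The main new device is a flow, indexed by scale, which thins a measure on the target set wherever that measure is crowded. It is a continuous analogue of the recursion for conductances on a tree [cf. Lyons (1992)]. A symmetrization shows that the surviving mass is bounded by the capacity, and the flow yields an explicit supersolution of the log-Laplace equation. Being explicit, the supersolution can be made adapted when the coefficients are random. The theorems of Baras and Pierre are not used. Three further ideas are borrowed: the freezing of coefficients, from the parametrix method [see Fournier and Printems (2010) for a probabilistic version]; the comparison with percolation, from Peres (1996); and the radial operators of Gilbarg and Serrin (1956).

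## 2. Preliminary definitions

Fix $T<\infty$ and a filtered probability space satisfying the usual conditions. Let $\mu=\{\mu_t:0\le t\le T\}$ be an adapted, weakly continuous process of finite measures on $\mathbb R^d$, with $\mu_0$ deterministic and nonzero. We write $\langle\phi,\mu_t\rangle=\int\phi\,d\mu_t$, and $\mu_t^n$ for the $n$-fold product measure. The closed ball is $B(x,R)$, and $B_R=B(0,R)$.

The coefficients are predictable random fields: a symmetric diffusion matrix $a(t,x)$, a drift $b(t,x)$, a growth rate $\beta(t,x)$, a branching rate $\gamma(t,x)$, a matrix $\sigma(t,x,y)$ describing the common flow, and a scalar $h(t,x,y)$ describing a common environment. Set

$$L_t\phi=\tfrac12\sum_{i,j}a_{ij}\,\partial^2_{ij}\phi+b\cdot\nabla\phi+\beta\phi,$$

$$(\Lambda_t\phi)(x,y)=\nabla\phi(x)\cdot\sigma(t,x,y)\nabla\phi(y)+h(t,x,y)\phi(x)\phi(y).$$

We call $\mu$ a *superprocess with dependent spatial motion* if, for each $\phi\in C_c^2(\mathbb R^d)$,

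$$Z_t(\phi)=\langle\phi,\mu_t\rangle-\langle\phi,\mu_0\rangle-\int_0^tds\,\langle L_s\phi,\mu_s\rangle\tag{2.1}$$

is a continuous local martingale with

$$\langle Z(\phi)\rangle_t=\int_0^tds\,\big(\langle\gamma\phi^2,\mu_s\rangle+\langle\Lambda_s\phi,\mu_s^2\rangle\big).\tag{2.2}$$

Neither uniqueness nor the Markov property is assumed. The diffusion matrices of one and of two particles are

$$a^{(1)}=a,\qquad a^{(2)}(t,(x,y))=\begin{pmatrix}a(t,x)&\sigma(t,x,y)\\ \sigma(t,y,x)&a(t,y)\end{pmatrix}.$$

**Assumption 2.1.** There is a constant $K\ge1$ such that all coefficients are bounded by $K$, $\gamma\ge1/K$, and $K^{-1}\mathrm{Id}\le a^{(2)}\le K\,\mathrm{Id}$. The kernels $\sigma$ and $h$ are symmetric (for $\sigma$ this means $\sigma(t,y,x)=\sigma(t,x,y)^{\mathsf T}$) and nonnegative definite, so that $\langle\Lambda_t\phi,\mu_t^2\rangle\ge0$.

A *Dini modulus* is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\int_0^1\omega(s)\,ds/s<\infty$.

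**Assumption 2.2.** There are a deterministic Dini modulus $\omega$ and a random variable $S\in(0,1]$, with $\mathbb ES^{-p}<\infty$ for all $p$, such that

$$|a^{(2)}(t,x)-a^{(2)}(t',x')|\le\omega(s)\quad\text{whenever}\quad|t-t'|+|x-x'|^2\le s\le S.$$

Both assumptions are in force unless the contrary is stated. The superprocess over a stochastic flow satisfies them with $S=1$ when the individual noise of the particles is nondegenerate. The random scale $S$ admits coefficients that depend on $\mu_t$; see Lemma 3.2. No regularity is asked of $b$, $\beta$, $\gamma$ or $h$.

The *graph* $\mathcal G$ is the closed support of $dt\,\mu_t(dx)$. Throughout, $I$ and $I_j$ denote nondegenerate compact subintervals of $(0,T)$. The *range* over $I$ is the closed set

$$\mathcal R(I)=\{x:(t,x)\in\mathcal G\text{ for some }t\in I\}.$$

For a nonincreasing kernel $H\ge0$, define the energy and capacity

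$$\mathcal E_H(\nu)=\iint H(|x-x'|)\,\nu(dx)\nu(dx'),\qquad \operatorname{Cap}_H(E)=\sup_\nu\frac1{\mathcal E_H(\nu)},$$

where $\nu$ ranges over probability measures on $E$, and $\operatorname{Cap}_H(\varnothing)=0$. We shall use the kernels

$$g_\alpha(\rho)=\begin{cases}\rho^{-\alpha}\vee1,&\alpha>0,\\ 1+\log^+(1/\rho),&\alpha=0,\\ 1,&\alpha<0,\end{cases}$$

and write $\operatorname{Cap}_\alpha$ for $\operatorname{Cap}_{g_\alpha}$. For a space–time point $z=(\tau,x)$, let $|z|_*=(|\tau|+|x|^2)^{1/2}$. The energy and capacity for the kernel $g_{d-2}(|z-z'|_*)$ are denoted by $\mathcal E^*$ and $\operatorname{Cap}^*$. The energy of a function means that of the measure with this density.

Finally, let $M_t=\langle1,\mu_t\rangle$ and $\bar M=1+\sup_tM_t$. Constants $C,c>0$ may change from line to line. They may depend on $d,K,T,\omega$ and on parameters fixed in a statement, but never on the target set or on the function being integrated. Similarly, $\Theta$ denotes a random variable of the form $C(\bar M/S)^C$, and

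$$\Theta_r=\mathbb E[\Theta\mid\mathcal F_r].$$

## 3. Preparatory lemmata

Let $n\in\{1,2\}$ and $N=nd$. Put $L^{(1)}_t=L_t$ and

$$L_t^{(2)}=L_t\otimes1+1\otimes L_t+\sum_{i,j}\sigma_{ij}(t,x,y)\,\partial_{x_i}\partial_{y_j}+h(t,x,y).$$

Thus $L^{(n)}$ has diffusion matrix $a^{(n)}$ and bounded lower order terms. Write $\mathcal D=\partial_t+L_t^{(n)}$. A *test field* on $[r,r']\times\mathbb R^N$ is an adapted random function $V_t(y)$ such that $V$, $\partial_tV$, $\nabla V$ and $\nabla^2V$ are jointly continuous and bounded by a constant.

**Lemma 3.1.** *The variable $\bar M$, and hence $\Theta$, has moments of all orders. If $V$ is a test field, then*

$$\langle V_t,\mu_t^n\rangle-\int_r^tdu\,\Big(\langle\mathcal DV_u,\mu_u^n\rangle+1_{\{n=2\}}\int\gamma(u,y)V_u(y,y)\,\mu_u(dy)\Big)$$

*is a martingale on $[r,r']$. For $n=1$ its quadratic variation is given by (2.2), with $\phi$ replaced by $V_s$ and the integral starting at $r$.*

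**Proof.** A cutoff extends (2.1) and (2.2) to $\phi\in C_b^2$. For $\phi=1$, the inequalities of Burkholder and Gronwall give the moments of $\bar M$.

For $V=\phi$ the assertion is (2.1), and for $V=\phi\otimes\psi$ it is the product rule. An $\mathcal F_r$-measurable, time-independent test field is a bounded pointwise limit, together with two derivatives, of linear combinations of such functions with $\mathcal F_r$-measurable coefficients. The assertion extends to it by dominated convergence. For general $V$, take a partition $\{t_i\}$ and write the increment of $\langle V_t,\mu_t^n\rangle$ as

$$\langle V_{t_i},\mu^n_{t_{i+1}}-\mu^n_{t_i}\rangle+\int_{t_i}^{t_{i+1}}du\,\langle\partial_uV_u,\mu^n_{t_{i+1}}\rangle.$$

Let the mesh tend to zero, using weak continuity and dominated convergence. For $n=1$ the martingales converge in $L^2$ in both approximations, by (2.2), which identifies the quadratic variation. ∎

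Let $d_{bL}(\nu,\nu')$ be the supremum of $\langle f,\nu-\nu'\rangle$ over functions $f$ that are bounded by one and 1-Lipschitz. The next lemma covers Lipschitz interactions of the kind introduced by Perkins (1992).

**Lemma 3.2.** *Suppose that Assumption 2.1 holds, that $\mu_0$ has compact support, and that for a Dini modulus $\omega_0$,*

$$|a^{(2)}(t,x)-a^{(2)}(t',x')|\le\omega_0\big(|t-t'|+|x-x'|+d_{bL}(\mu_t,\mu_{t'})\big).$$

*Then Assumption 2.2 holds.*

**Proof.** Let $\psi=(1+|x|^2)^p$ with $p\ge2$. The functions $\psi_m=\psi/(1+\psi/m)$ satisfy $L_t\psi_m\le C\psi_m$ uniformly in $m$, so $\sup_t\mathbb E\langle\psi,\mu_t\rangle<\infty$. Hölder's inequality gives $\langle1+|x|,\mu_t\rangle^p\le CM_t^{p-1/2}\langle\psi,\mu_t\rangle^{1/2}$, and thus $\langle1+|x|,\mu_t\rangle$ is bounded in $L^p$.

For $\varepsilon\le1$, choose a smooth partition of unity $\{\phi_i\}$ on $B_{1/\varepsilon}$ with $O(\varepsilon^{-2d})$ members, each having support of diameter $O(\varepsilon)$ and $C^2$ norm $O(\varepsilon^{-2})$. Then

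$$d_{bL}(\mu_t,\mu_{t'})\le C\varepsilon\langle1+|x|,\mu_t+\mu_{t'}\rangle+\sum_i|\langle\phi_i,\mu_t-\mu_{t'}\rangle|.$$

By Burkholder's inequality the right side has $L^p$ norm at most $C_p(\varepsilon+\varepsilon^{-2d-2}|t-t'|^{1/2})$. Take $\varepsilon=|t-t'|^{1/(4d+6)}\wedge1$. Kolmogorov's criterion gives $d_{bL}(\mu_t,\mu_{t'})\le\Xi|t-t'|^{2\kappa}$, where $2\kappa=1/(4d+7)$ and $\Xi\ge1$ has all moments. We may take $S=\Xi^{-1/\kappa}$ and $\omega(s)=\omega_0(3s^\kappa)$. ∎

The fundamental solution of $\mathcal D$ depends on the future, so we need an adapted substitute. Let $q_s$ be the centered Gaussian density on $\mathbb R^N$ with covariance $2Ks\,\mathrm{Id}$. For $z=(\tau,x)\in(0,T]\times\mathbb R^N$ and $0\le t<\tau$, write

$$s=\tau-t,\qquad\xi=(y-x)/\sqrt s,\qquad q_z(t,y)=q_s(y-x).$$

Let $p_z(t,y)$ be the centered Gaussian density, evaluated at $y-x$, with covariance

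$$s\bar a=\int_{t-s}^tdu\,a^{(n)}(u\vee0,x).$$

This function is adapted, and Assumption 2.1 gives, for every $R$,

$$(1+|\xi|^3)p_z\le Cq_z,\qquad p_z\ge c_Rs^{-N/2}1_{\{|\xi|\le R\}}.\tag{3.1}$$

**Lemma 3.3.**

(i) *For each $C_1$ there are $R_1$ and $C$ such that*
$$C_1q_z+s\mathcal Dq_z\le Cs^{-N/2}1_{\{|\xi|\le R_1\}}.$$

(ii) *There are deterministic nonnegative $C^1$ functions $\alpha,\tilde\alpha$ on $(0,T]$, tending to zero at zero, such that $W_z=\alpha(s)p_z+\tilde\alpha(s)q_z$ satisfies*

$$\pm\mathcal D(p_z\pm W_z)\le Cs^{-1-N/2}1_{\{s>S\}}.\tag{3.2}$$

*In particular, $0\le W_z\le\eta(s)q_z$, where $\eta$ is bounded and $\eta(0+)=0$.*

**Proof.** Differentiation gives

$$\frac{s\mathcal Dq_z}{q_z}\le-\frac{|\xi|^2}{4K}+\frac{\xi\cdot a^{(n)}\xi}{8K^2}+C(1+|\xi|)\le C-\frac{|\xi|^2}{16K},$$

which proves (i).

For (ii), replace $\omega(s)$ by $\sqrt s+\int_1^2\int_1^2\omega(suv)\,du\,dv$, so that $\omega$ is $C^1$ and $\omega(s)\ge\sqrt s$. We have $\partial_tp_z=\frac12\sum_{ij}(s\,\partial_t\bar a-\bar a)_{ij}\,\partial^2_{ij}p_z$ and

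$$s\,\partial_t\bar a=\bar a+a^{(n)}(t,x)-2a^{(n)}((t-s)\vee0,x).$$

If $s\le S$, then $|s\,\partial_t\bar a|\le2\omega(s)$. Dividing the segment from $x$ to $y$ into pieces of length at most $\sqrt s$ also gives $|a^{(n)}(t,y)-\bar a|\le(2+|\xi|)\omega(s)$. If $s>S$, both matrices are bounded. By (3.1),

$$s|\mathcal Dp_z|\le C_0\big(\omega(s)+1_{\{s>S\}}\big)q_z.$$

Set $\alpha(s)=\exp(\lambda\int_0^s\omega(v)\,dv/v)-1$ and $\tilde\alpha=C_0\omega(1+\alpha)$. Since $\partial_ts=-1$ and $\tilde\alpha$ is nondecreasing,

$$s\mathcal DW_z+s|\mathcal Dp_z|\le\omega(1+\alpha)\big[-\lambda p_z+C_0(q_z+s\mathcal Dq_z)\big]+C_0(1+\alpha)q_z1_{\{s>S\}}.$$

By (i) and (3.1), the bracket is nonpositive for a large constant $\lambda$. ∎

The next two lemmata take the place of moment formulae. Their proofs are deferred to the Appendix.

**Lemma 3.4.** *Let $0\le r<\tau\le T$, and let $f\ge0$ be an $\mathcal F_r$-measurable continuous function on $\mathbb R^{nd}$.*

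(i) *For $n=1$,*
$$\mathbb E[\langle f,\mu_\tau\rangle\mid\mathcal F_r]\le C\langle q_{\tau-r}*f,\mu_r\rangle+\Theta_r\|f\|_1.$$

(ii) *For $n=2$,*
$$\begin{aligned}\mathbb E[\langle f,\mu_\tau^2\rangle\mid\mathcal F_r]\le{}&C\langle q_{\tau-r}*f,\mu_r^2\rangle+\Theta_r\|f\|_1\\&+C\int_r^\tau du\,\mathbb E\Big[\int(q_{\tau-u}*f)(y,y)\,\mu_u(dy)\Bigm|\mathcal F_r\Big].\end{aligned}$$

(iii) *Given $\delta,R>0$, there is an $\mathcal F_r$-measurable $\kappa_r\in[0,1]$, positive on $\{\mu_r\ne0\}$, such that for $n=1,2$, all $\tau\ge r+\delta$ and all $f$ supported in $B_R$,*
$$\mathbb E[\langle f,\mu_\tau^n\rangle\mid\mathcal F_r]\ge\kappa_r\|f\|_1.$$

(iv) *Let $f_m$ be $\mathcal F_r$-measurable signed continuous functions on $\mathbb R^d$, supported in $B_R$, with $\|f_m\|_1\le1$. If $\int f_m\phi\,dx\to0$ in probability for every continuous $\phi$, then $\mathbb E[\langle f_m,\mu_\tau\rangle\mid\mathcal F_r]\to0$ in $L^2$.*

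**Proof.** See Appendix A. ∎

**Lemma 3.5.** *Fix $\delta>0$. Let $f_t(x)\ge0$ be an $\mathcal F_r$-measurable, bounded, compactly supported function on $[r+\delta,T]\times\mathbb R^d$, continuous in $x$. Then*

$$\mathbb E\Big[\Big(\int dt\,\langle f_t,\mu_t\rangle\Big)^2\Bigm|\mathcal F_r\Big]\le\Theta_r\,\mathcal E^*(f).\tag{3.3}$$

*Moreover, for $t\ge\delta$,*

$$\mathbb E\,\mu_t(dx)\mu_t(dx')\le\mathbb E[\Theta]\,g_{d-2}(|x-x'|)\,dx\,dx'.\tag{3.4}$$

**Proof.** See Appendix B. ∎

Fix a continuous probability density $\zeta$ supported in $B_1$, and let $\zeta_\varepsilon(x)=\varepsilon^{-d}\zeta(x/\varepsilon)$. In space–time we mollify in the same way, with time scaled by $\varepsilon^2$. For $0<\vartheta\le T$, define

$$G_\vartheta(\rho)=\int_0^\vartheta dt\,g_{d-2}\big(\sqrt{t+\rho^2}\big),\qquad\text{so that}\quad G_\vartheta\le Cg_{d-4}.\tag{3.5}$$

**Lemma 3.6.**

(i) *Mollification increases $\mathcal E^*$, $\mathcal E_{g_{d-2}}$ and $\mathcal E_{G_\vartheta}$ by at most a constant factor, independent of $\varepsilon$ and $\vartheta$.*

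(ii) *$\operatorname{Cap}^*$ and $\operatorname{Cap}_\alpha$ are continuous along decreasing sequences of compact sets.*

(iii) *For fixed $I$ and all compact $E$, we have $c\operatorname{Cap}_{d-4}(E)\le\operatorname{Cap}^*(I\times E)\le C\operatorname{Cap}_{d-4}(E)$.*

**Proof.** (i) For $H=g_{d-2}$ or $G_\vartheta$, the function $\rho^{d-1}H(\rho)$ is nondecreasing. The average of $H(|\cdot|)$ over $B(v,2\varepsilon)$ is at most $H(|v|/2)$ if $|v|\ge4\varepsilon$. Otherwise it is at most $C\varepsilon^{-d}\int_0^{6\varepsilon}\rho^{d-1}H(\rho)\,d\rho\le CH(6\varepsilon)$. In both cases it is at most $CH(|v|)$. The space–time case is the same, with $d+2$ as the volume exponent.

(ii) This follows from weak compactness and lower semicontinuity of the energy.

(iii) For the first inequality, use product measures and (3.5). For the second, let $\nu$ be a probability measure on $I\times E$ with spatial marginal $\bar\nu$. For $s\le1$, divide time into intervals $J$ of length $s$, and space into cubes $Q$ of side $\sqrt s$. By Cauchy–Schwarz,

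$$\nu^2\big(|z-z'|_*^2\le(d+1)s\big)\ge\sum_{J,Q}\nu(J\times Q)^2\ge cs\sum_Q\bar\nu(Q)^2\ge cs\,\bar\nu^2\big(|x-x'|^2\le s\big).$$

Integrating against $s^{-d/2}ds$ on $(0,1)$, and using $\mathcal E^*(\nu)\ge1$, gives $\mathcal E^*(\nu)\ge c\,\mathcal E_{g_{d-4}}(\bar\nu)$. ∎

## 4. Hitting probabilities

### 4.1. A thinning flow

The construction in this subsection is deterministic. Choose a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1/4]$ and $\chi=0$ on $[1/2,\infty)$. For $s>0$, set

$$k_s(z,z')=s^{-d/2}\chi(|z-z'|_*^2/s),\qquad\mathcal K_sw(z)=\int k_s(z,z')w(z')\,dz'.$$

Let $O\subset(0,T)\times B_R$ be open, and let $w_0\ge0$ be continuous and vanish outside $O$. Consider the equation

$$\partial_sw_s=-w_s\,\mathcal K_sw_s.\tag{4.1}$$

The operators $\mathcal K_s$ on $C(\bar O)$ are norm continuous in $s$, with norm at most $Cs$, so (4.1) has a local solution. Since $w_s=w_0\exp(-\int_0^s\mathcal K_uw_u\,du)$, we have $0\le w_s\le w_0$, and the solution is global. Extend it by zero outside $O$, and put $\theta_s=s\,\mathcal K_sw_s$.

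**Thinning Lemma.** *Fix $\delta,R>0$. With constants independent of $w_0$ and $O$,*

$$\theta_s\le C,\qquad s\,\partial_s(\theta_sw_s)\ge-C\theta_sw_s,\qquad w_{s'}\le w_s\le(s'/s)^Cw_{s'}\quad(s\le s'),\tag{4.2}$$

*and*

$$\|w_\delta\|_1\le C\operatorname{Cap}^*(\bar O).\tag{4.3}$$

**Proof.** Let $Q$ have parabolic diameter at most $\sqrt{s/8}$, and put $m(u)=\int_Qw_u$. For $u\in[s/2,s]$ we have $k_u\ge s^{-d/2}$ on $Q\times Q$, so $m'\le-s^{-d/2}m^2$. Therefore

$$\int_Qw_s\le2s^{d/2-1}.\tag{4.4}$$

A bounded number of such sets cover the support of $k_s(z,\cdot)$, which gives $\theta_s\le C$. Since $s\,\partial_sw_s=-\theta_sw_s$, the last assertion of (4.2) follows. Also, $\chi(|z-z'|_*^2/s)$ is nondecreasing in $s$, so $s\,\partial_s\theta_s\ge(1-d/2-\sup\theta_s)\theta_s$. This gives the middle assertion.

For $s\le\delta$ let $\rho_s=\exp(-\int_s^\delta\mathcal K_uw_u\,du)$. Then $0<\rho_s\le1$, $w_s=w_\delta/\rho_s$ and $\partial_s\rho_s=\rho_s\mathcal K_sw_s$. Hence

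$$\begin{aligned}\|w_\delta\|_1\ge\int w_\delta(\rho_\delta-\rho_0)&=\int_0^\delta ds\iint k_s(z,z')\frac{\rho_s(z)}{\rho_s(z')}\,w_\delta(z)w_\delta(z')\,dz\,dz'\\&\ge\int_0^\delta ds\iint k_s(z,z')\,w_\delta(z)w_\delta(z')\,dz\,dz'.\end{aligned}$$

The last step uses the symmetry of $k_s$ and the inequality $v+1/v\ge2$. Now $g_{d-2}(|z-z'|_*)\le C(1+\int_0^\delta k_s(z,z')\,ds)$, and $\|w_\delta\|_1\le C$ by (4.4). Thus $\mathcal E^*(w_\delta)\le C\|w_\delta\|_1$. If $w_\delta\ne0$, it follows that $\operatorname{Cap}^*(\bar O)\ge\|w_\delta\|_1^2/\mathcal E^*(w_\delta)\ge c\|w_\delta\|_1$. ∎

### 4.2. The capacity criterion

**Theorem 4.1.** *Let $\mu$ be a superprocess with dependent spatial motion in $\mathbb R^d$, $d\ge1$, satisfying Assumptions 2.1 and 2.2. Fix $r\ge0$ and $\delta,R>0$. There is an $\mathcal F_r$-measurable $\tilde\kappa_r\ge0$, positive on $\{\mu_r\ne0\}$, such that for every compact $A\subset[r+\delta,T-\delta]\times B_R$,*

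$$\tilde\kappa_r\operatorname{Cap}^*(A)\le\mathbb P(\mathcal G\cap A\ne\varnothing\mid\mathcal F_r)\le\Theta_r\operatorname{Cap}^*(A).$$

*In particular, $\mathbb P(\mathcal G\cap A\ne\varnothing)\asymp\operatorname{Cap}^*(A)$ for compact $A\subset[\delta,T-\delta]\times B_R$.*

Here $\asymp$ means that each side is bounded by a multiple of the other, with constants that may depend on the process but not on the set.

**Proof.** See Appendix C. ∎

**Corollary 4.2.** *Fix $I$, $R$ and $t\in(0,T)$. For compact $E\subset B_R$,*

$$\mathbb P(\mathcal R(I)\cap E\ne\varnothing)\asymp\operatorname{Cap}_{d-4}(E),\qquad\mathbb P(\operatorname{supp}\mu_t\cap E\ne\varnothing)\asymp\operatorname{Cap}_{d-2}(E).$$

*Almost surely on $\{\mu_t\ne0\}$, the set $\operatorname{supp}\mu_t$ has Hausdorff dimension $2\wedge d$, and for $d\ge2$ it has Lebesgue measure zero.*

**Proof.** The first estimate follows from Lemma 3.6(iii). By weak continuity $\{t\}\times\operatorname{supp}\mu_t\subset\mathcal G$, which gives the upper bound in the second. For the lower bound, let $\nu$ be a probability measure on $E$. Lemma 3.4(iii), (3.4) and Cauchy–Schwarz give $\mathbb P(\langle\zeta_\varepsilon*\nu,\mu_t\rangle>0)\ge c/\mathcal E_{g_{d-2}}(\nu)$. Now let $\varepsilon\to0$.

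For $d\ge2$ points have zero capacity, so the support is Lebesgue null by Fubini's theorem. For $d\ge3$, the expected number of grid cubes of side $\varepsilon$ in $B_R$ that meet the support is $O(\varepsilon^{-2})$, so its dimension is at most two. By (3.4), the restriction of $\mu_t$ to any ball has finite $g_\alpha$-energy for $0<\alpha<2\wedge d$. This gives the lower bound on the dimension. ∎

The Dini condition is needed even when the particles move independently.

**Theorem 4.3.** *Let $d\ge5$. Let $\omega_0$ be bounded, continuous, concave and nondecreasing, with $\omega_0(0)=0$ and $\int_0^1\omega_0(\rho)\,d\rho/\rho=\infty$. There is a superprocess satisfying Assumption 2.1, with $\sigma=0$ and a deterministic, time-independent matrix obeying $|a(x)-a(x')|\le\omega_0(|x-x'|)$, such that*

$$\mathbb P(\mathcal R(I)\cap B_\varepsilon\ne\varnothing)=o\big(\operatorname{Cap}_{d-4}(B_\varepsilon)\big)\qquad\text{as }\varepsilon\to0.$$

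**Proof.** See Appendix D. ∎

## 5. Existence of generalized self-intersection local times

Fix $k\ge1$, disjoint intervals $I_1<\dots<I_k$, and shifts $u_1,\dots,u_k\in\mathbb R^d$. Put $g=g_{d-4}$ and

$$\mathcal M=\bigcap_{j=1}^k\big(\mathcal R(I_j)-u_j\big).$$

Given a reference measure $\nu$ and $\boldsymbol\varepsilon=(\varepsilon_1,\dots,\varepsilon_k)\in(0,1]^k$, define

$$\ell_I^\varepsilon(x)=\int_Idt\int\zeta_\varepsilon(y-x)\,\mu_t(dy),\qquad\mathcal L^{\boldsymbol\varepsilon}(dx)=\prod_{j=1}^k\ell_{I_j}^{\varepsilon_j}(x+u_j)\,\nu(dx).$$

When $k=2$ and $\nu$ is Lebesgue measure, $\langle\psi,\mathcal L^{\boldsymbol\varepsilon}\rangle$ approximates the formal expression

$$\int_{I_1\times I_2}ds\,dt\iint\psi(y-u_1)\,\delta_{u_1-u_2}(y-y')\,\mu_s(dy)\mu_t(dy').$$

This is Heuser's generalized SILT over $I_1\times I_2$, with a spatial weight $\psi$.

**Theorem 5.1.**

(i) *Let $\nu\ne0$ be a finite measure with compact support and $\mathcal E_{g^k}(\nu)<\infty$. There is a random measure $\mathcal L$, not depending on $\zeta$, such that for every continuous $\psi$ and every $1\le p<2$,*

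$$L^p\text{-}\lim_{\boldsymbol\varepsilon\to0}\langle\psi,\mathcal L^{\boldsymbol\varepsilon}\rangle=\langle\psi,\mathcal L\rangle.$$

*For $k=1$ the convergence also holds in $L^2$. The measure $\mathcal L$ is carried by $\mathcal M\cap\operatorname{supp}\nu$, and $\mathbb P(\mathcal L\ne0)>0$.*

(ii) *For compact $E$, we have $\mathbb P(\mathcal M\cap E\ne\varnothing)>0$ if and only if $\operatorname{Cap}_{g^k}(E)>0$.*

Call $x$ a *$k$-multiple point* if $(t,x)\in\mathcal G$ for $k$ distinct times $t\in(0,T)$.

**Theorem 5.2.** *Let $\mu$ be a superprocess with dependent spatial motion satisfying Assumptions 2.1 and 2.2.*

(i) *If $k(d-4)<d$, then Theorem 5.1(i) applies to Lebesgue measure on any ball. Almost surely on $\{\mathcal L\ne0\}$, the set $\mathcal M$ has Hausdorff dimension $d-k(d-4)^+$. In particular, $k$-multiple points exist with positive probability.*

(ii) *If $k(d-4)\ge d$, then almost surely $\mathcal M=\varnothing$ and there are no $k$-multiple points.*

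**Proof of Theorems 5.1 and 5.2.** See Appendix E. ∎

Thus all orders occur for $d\le4$, orders up to four for $d=5$, and order two for $d=6,7$. For $d\le3$ the diagonal may be included. Indeed, the case $k=1$, $\nu=\delta_x$ shows that $\ell_I^\varepsilon(x)$ converges in $L^2$, with bounded second moments. Hence $\int\psi(x)\ell_I^\varepsilon(x)\ell_I^\varepsilon(x+u)\,dx$ converges in $L^1$ for $\psi\in C_c$. Renormalization on the diagonal for $d\ge4$ is a separate question and is not treated here. We also leave open whether, in this generality, the multiple points of Theorem 5.2(i) occur with probability one.

## Appendix A: Proof of Lemma 3.4

By monotone convergence and restriction to events in $\mathcal F_r$, we may assume that $f$ and its support have deterministic bounds. Define

$$V_t^\pm(y)=\int f(x)\,(p_{(\tau,x)}\pm W_{(\tau,x)})(t,y)\,dx.$$

These are test fields on $[r,\tau']$ for every $\tau'<\tau$, and $|V_t^\pm|\le Cq_s*f$. As $t\uparrow\tau$ they converge to $f$ boundedly and uniformly. To see this, substitute $x=y-\sqrt s\,\xi$, and use (3.1) and the uniform continuity of $f$ and $a^{(n)}$. The error term in (3.2) satisfies

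$$\bar M^2\int_0^sv^{-1-N/2}1_{\{v>S\}}\,dv\le\Theta1_{\{S<s\}}.\tag{A.1}$$

Lemma 3.1 applied to $V^+$ now gives (i) and (ii).

*Proof of (iv).* Take $n=1$ and $t=\tau-s>r$. Apply Lemma 3.1 on $[t,\tau)$ to both $V^+$ and $V^-$, for the positive and negative parts of $f_m$. This gives

$$\big|\mathbb E[\langle f_m,\mu_\tau\rangle\mid\mathcal F_t]\big|\le\Big|\int f_m(x)\langle p_{(\tau,x)}(t,\cdot),\mu_t\rangle\,dx\Big|+\eta(s)\langle q_s*|f_m|,\mu_t\rangle+\mathbb E[\Theta1_{\{S<s\}}\mid\mathcal F_t].$$

In the first term, $f_m$ is integrated against a random continuous function bounded by $Cs^{-d/2}\bar M$. Approximating it in $C(B_R)$ by random functions taking finitely many values, we see that this term tends to zero in probability, and hence in $L^2$. By (i), the conditional expectation of the second term given $\mathcal F_r$ is at most $\eta(s)\Theta_r$, with constants depending on $\tau-r$. The third term tends to zero in $L^2$ as $s\to0$. Condition on $\mathcal F_r$, let $m\to\infty$, and then let $s\to0$.

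*Proof of (iii).* We first obtain a crude lower bound from the standard barrier used in proofs of the parabolic Harnack inequality. Fix $R'>0$, $x\in B_R$ and $s\le\delta/2$, and let $t=\tau-s$. With $\lambda=4(R+R')^2/\delta$, define for $u\in[r,t]$

$$v=s+\lambda(t-u),\qquad\Psi=(1-|y-x|^2/v)^+,\qquad V_u(y)=v^{-m}\Psi^3.$$

Since $v\le C$, differentiation gives

$$\mathcal DV\ge v^{-m-1}\Psi\big[m\lambda\Psi^2-C\Psi+12(1-\Psi)/K\big].$$

This is nonnegative for a large $m$ that does not depend on $s$. Moreover, $V_r\ge c1_{B_{R'}}$ and $V_t\le s^{-m}1_{B(x,\sqrt s)}$. The additional term for $n=2$ in Lemma 3.1 is nonnegative, so

$$\mathbb E[\mu_t^n(B(x,\sqrt s))\mid\mathcal F_r]\ge cs^m\mu_r^n(B_{R'}).\tag{A.2}$$

Next choose a smooth convex function $\Gamma$ with $\Gamma=0$ on $(-\infty,0]$ and $\Gamma'=1$ on $[\vartheta,\infty)$. Then $v^+-\vartheta\le\Gamma(v)\le v^+$ and $0\le v\Gamma'(v)-\Gamma(v)\le\vartheta$ for real $v$. By convexity and (3.2),

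$$\mathcal D\,\Gamma(p_z-W_z)\ge-Cs^{-1-N/2}1_{\{s>S\}}-C\vartheta.$$

Apply Lemma 3.1 on $[t,\tau)$ to the nonnegative field $\int f(x)\Gamma(p_z-W_z)\,dx$, which is at most $\int f(x)p_z\,dx$, and let $\vartheta\to0$. For $s$ below a deterministic $s_0$, we have $p_z-W_z\ge1$ on $\{|\xi|\le1\}$. Using (A.1), (A.2) and $1_{\{S<s\}}\le(s/S)^{m+1}$, we obtain

$$\mathbb E[\langle f,\mu_\tau^n\rangle\mid\mathcal F_r]\ge\|f\|_1\,s^m\big(c\,\mu_r^n(B_{R'})-s\,\mathbb E[\Theta S^{-m-1}\mid\mathcal F_r]\big).$$

Here $c$ and $m$ depend on $R'$, but not on $f$, $\tau$ or $s$. The supremum of the factor multiplying $\|f\|_1$, over integers $R'$ and rationals $0<s\le s_0\wedge\delta/2$, is nonnegative, and is positive on $\{\mu_r\ne0\}$. Let $\kappa_r$ be the minimum of one and these suprema for $n=1,2$. ∎

## Appendix B: Proof of Lemma 3.5

Let $r+\delta\le\tau\le\tau'$ and $r<u<\tau$. For a suitable point $\bar x$,

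$$q_{\tau-u}(x-y)\,q_{\tau'-u}(x'-y)=q_{\tau+\tau'-2u}(x-x')\,q_v(y-\bar x),\qquad v=\frac{(\tau-u)(\tau'-u)}{\tau+\tau'-2u}\ge\frac{\tau-u}2.$$

Since $u-r+v\ge\delta/2$, Lemma 3.4(i) gives $\mathbb E[\langle q_v(\cdot-\bar x),\mu_u\rangle\mid\mathcal F_r]\le\Theta_r$. Also, $q_s(x)\le C(s+|x|^2)^{-d/2}$, so for $z=(\tau,x)$ and $z'=(\tau',x')$,

$$\int_r^\tau du\,q_{\tau+\tau'-2u}(x-x')\le Cg_{d-2}(|z-z'|_*).$$

Insert these bounds in Lemma 3.4(ii), and recall that $g_{d-2}\ge1$. For $\mathcal F_r$-measurable nonnegative $\phi,\psi\in C_c$, we get

$$\mathbb E[\langle\phi\otimes(q_{\tau'-\tau}*\psi),\mu_\tau^2\rangle\mid\mathcal F_r]\le\Theta_r\iint\phi(x)\psi(x')\,g_{d-2}(|z-z'|_*)\,dx\,dx',\tag{B.1}$$

where $q_0*\psi=\psi$. The case $\tau=\tau'$ proves (3.4).

For (3.3), we may assume that $f$ and its support have deterministic bounds, so that $Y=\int dt\,\langle f_t,\mu_t\rangle$ is in $L^2$. Expand $Y^2$ as twice an integral over $\tau<\tau'$. Apply Lemma 3.4(i) between times $\tau$ and $\tau'$, and then (B.1). This gives

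$$\mathbb E[Y^2\mid\mathcal F_r]\le\Theta_r\mathcal E^*(f)+2\|f\|_1\mathbb E[Y\Theta\mid\mathcal F_r].$$

The last term is at most $\frac12\mathbb E[Y^2\mid\mathcal F_r]+2\|f\|_1^2\,\mathbb E[\Theta^2\mid\mathcal F_r]$. Since $\|f\|_1^2\le\mathcal E^*(f)$, the result follows. ∎

## Appendix C: Proof of Theorem 4.1

**The lower bound.** Let $\nu$ be a probability measure on $A$, let $f$ be its mollification at a small scale $\varepsilon$, and put $Y=\int dt\,\langle f_t,\mu_t\rangle$. Apply Lemmas 3.4(iii), 3.5 and 3.6(i), with $\delta/2$ and $R+1$. By Cauchy–Schwarz,

$$\mathbb P(Y>0\mid\mathcal F_r)\ge\frac{\kappa_r^2}{\Theta_r\,\mathcal E^*(\nu)}.$$

On $\{Y>0\}$ the graph meets the parabolic $\varepsilon$-neighborhood of $A$. As $\mathcal G$ is closed and $A$ is compact, we may let $\varepsilon\to0$ and then optimize over $\nu$.

**The upper bound.** By Lemma 3.6(ii), after changing $\delta$ and $R$, it suffices to prove that for every open $O\subset(r+\delta,T)\times B_R$,

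$$\mathbb P\Big(\int_Odt\,\mu_t(dy)>0\Bigm|\mathcal F_r\Big)\le\Theta_r\operatorname{Cap}^*(\bar O).\tag{C.1}$$

*Step 1. The supersolution.* Run the flow (4.1) from $w_0(z)=m\operatorname{dist}(z,O^c)$, where $m\ge1$. Take $n=1$ in Lemma 3.3, put $P_z=p_z+W_z$, and choose $C_2$ with $P_z\le C_2q_z$. With $z=(\tau,x)$ and $s=\tau-t$ as before, define

$$U_z(t,y)=w_s(z)\big[P_z(t,y)+C_2\theta_s(z)q_z(t,y)\big],\qquad U_t(y)=\int_{\{\tau>t+\varepsilon\}}U_z(t,y)\,dz.$$

For $\varepsilon>0$, $U$ is a nonnegative test field on $[r,T]$, and $U_T=0$. The constants below do not depend on $m$, $\varepsilon$ or $O$.

By (3.2) and (4.1),

$$s\mathcal D(w_sP_z)\le C_2\theta_sw_sq_z+Cw_ss^{-d/2}1_{\{s>S\}},$$

while by (4.2),

$$s\mathcal D(\theta_sw_sq_z)\le\theta_sw_s(Cq_z+s\mathcal Dq_z).$$

The purpose of the second summand of $U_z$ is to cancel the Gaussian tail of the error produced by the first. Indeed, adding these bounds and using Lemma 3.3(i), we find $R_1$ such that

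$$\mathcal DU_z\le C\,\mathcal K_sw_s(z)\,w_s(z)s^{-d/2}1_{\{|\xi|\le R_1\}}+Cw_s(z)s^{-1-d/2}1_{\{s>S\}}.\tag{C.2}$$

*Step 2. The differential inequality.* Suppose that $s\ge2\varepsilon$ and $|\xi|\le R_1$. Let $z'=(\tau',x')$ satisfy $k_s(z,z')>0$, and put $s'=\tau'-t$. Then

$$s/2<s'<3s/2,\qquad|y-x'|\le2(R_1+1)\sqrt{s'}.$$

By (3.1) and (4.2), $k_s(z,z')w_s(z')\le CP_{z'}(t,y)w_{s'}(z')$. Since $s'>\varepsilon$, integration over $z'$ gives

$$\mathcal K_sw_s(z)\le CU_t(y).$$

Also, $w_s(z)s^{-d/2}\le CU_z(t,y)$ by (3.1). Hence the integral of the first term of (C.2) over $\{s\ge2\varepsilon\}$ is at most $C_3U_t(y)^2$. Its integral over $\{\varepsilon<s<2\varepsilon\}$ is at most $Cm^2\varepsilon^2$, because $w_s\le Cm$ and $\mathcal K_sw_s\le Cms$. Taking account of the moving limit of integration, we conclude that

$$\mathcal DU_t\le C_3U_t^2-f_t^\varepsilon+e(t),\tag{C.3}$$

where

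$$f_t^\varepsilon(y)=\int U_{(t+\varepsilon,x)}(t,y)\,dx,\qquad e(t)=Cm^2\varepsilon^2+C\int_{\{s>S\}}w_s(z)s^{-1-d/2}\,dz.$$

Since $w_\varepsilon\to w_0$ uniformly, (3.1) shows that $\liminf_{\varepsilon\to0}f_t^\varepsilon(y)\ge cw_0(t,y)$. By Fubini's theorem and (4.2),

$$\int_r^Te(t)\,dt\le Cm^2\varepsilon^2+C\int_{S}^{T\vee1}\|w_s\|_1s^{-1-d/2}\,ds\le Cm^2\varepsilon^2+CS^{-C}\|w_\delta\|_1.\tag{C.4}$$

Finally, $\tau-r>\delta$ on $O$, so (4.2) also gives

$$\sup_yU_r(y)\le C\|w_\delta\|_1.\tag{C.5}$$

*Step 3. The exponential estimate.* Let $\lambda=2KC_3$ and

$$X_t=\lambda\langle U_t,\mu_t\rangle+\lambda\int_r^tdu\,\langle f_u^\varepsilon,\mu_u\rangle\ge0.$$

By Lemma 3.1 and Itô's formula, $e^{-X_t}$ is a martingale plus the time integral of

$$e^{-X_t}\Big[-\lambda\langle\mathcal DU_t+f_t^\varepsilon,\mu_t\rangle+\frac{\lambda^2}2\langle\gamma U_t^2,\mu_t\rangle+\frac{\lambda^2}2\langle\Lambda_tU_t,\mu_t^2\rangle\Big].$$

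The last term is nonnegative, and $\lambda^2\gamma/2\ge\lambda C_3$. By (C.3), the whole expression is at least $-\lambda\bar Me(t)$. Thus (C.4) and (C.5) give

$$\mathbb E[1-e^{-X_T}\mid\mathcal F_r]\le X_r+\lambda\,\mathbb E\Big[\bar M\int_r^Te(t)\,dt\Bigm|\mathcal F_r\Big]\le\Theta_r\big(\|w_\delta\|_1+m^2\varepsilon^2\big).$$

Let $\varepsilon\to0$. By Fatou's lemma and (4.3),

$$\mathbb E\Big[1-\exp\Big(-c\int_r^Tdt\,\langle w_0(t,\cdot),\mu_t\rangle\Big)\Bigm|\mathcal F_r\Big]\le\Theta_r\operatorname{Cap}^*(\bar O).$$

Letting $m\to\infty$ proves (C.1). ∎

## Appendix D: Proof of Theorem 4.3

Let $\Pi(x)=\mathrm{Id}-xx^{\mathsf T}/|x|^2$, and set

$$a(x)=\mathrm{Id}+\tfrac15\omega_0(|x|)\Pi(x),\qquad a(0)=\mathrm{Id}.$$

In operator norm, $|\Pi(x)-\Pi(x')|\le1\wedge(4|x-x'|/|x|)$. Concavity of $\omega_0$ then gives $|a(x)-a(x')|\le\omega_0(|x-x'|)$. Let $\mu$ be the usual superprocess over the diffusion with this matrix, with $\gamma=1$, all other coefficients zero, and $\mu_0=\delta_{x_0}$, where $|x_0|=1$.

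On functions of $\rho=|x|$ we have $Lu=\frac12(u''+\upsilon(\rho)u'/\rho)$, where $\upsilon=(d-1)(1+\omega_0/5)$. The function

$$F(\rho)=\int_\rho^\infty\exp\Big(\int_v^1\frac{\upsilon(u)}u\,du\Big)dv$$

is finite and decreasing, and $LF=0$. Since $\omega_0$ is not Dini, $\rho^{d-2}F(\rho)\to\infty$ as $\rho\to0$.

Choose a smooth $\Phi\ge0$ on $(1,\infty)$ that equals $(v-1)^{-3}$ on $(1,2]$ and vanishes on $[3,\infty)$. For $\varepsilon<1/3$ and $\rho>\varepsilon$, set

$$U=\lambda\varepsilon^{-2}\Big(\frac{F(\rho)}{F(3\varepsilon)}+\Phi(\rho/\varepsilon)\Big).$$

For $\rho\ge3\varepsilon$ we have $LU=0$. For $\varepsilon<\rho<3\varepsilon$ we have $LU\le C\lambda\varepsilon^{-4}(1+\Phi)^2$ and $U^2\ge\lambda^2\varepsilon^{-4}(1+\Phi)^2$. Hence $LU\le U^2/2$ for a large constant $\lambda$.

Let $V=(1/U+1/m)^{-1}$ outside $B_\varepsilon$, and $V=m$ on $B_\varepsilon$. Then $V\in C_b^2$, since $1/U$ vanishes to third order at the boundary. The map $U\mapsto V$ is concave, with derivative $V^2/U^2$, and so

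$$LV\le\tfrac12V^2-\tfrac12m^21_{B_\varepsilon}.$$

It follows that $\exp(-\langle V,\mu_t\rangle-\frac12m^2\int_0^t\mu_u(B_\varepsilon)\,du)$ is a submartingale. Letting $m\to\infty$, we obtain

$$\mathbb P(\mathcal R(I)\cap B_{\varepsilon/2}\ne\varnothing)\le\mathbb P\Big(\int_0^T\mu_u(B_\varepsilon)\,du>0\Big)\le U(x_0)=o(\varepsilon^{d-4}).$$

By scaling, $\operatorname{Cap}_{d-4}(B_{\varepsilon/2})=c\,\varepsilon^{d-4}$, and the theorem follows. ∎

## Appendix E: Proof of Theorems 5.1 and 5.2

Let $r_0=0$ and $r_j=\max I_j$. Define

$$\nu_0^{\boldsymbol\varepsilon}=\nu,\qquad\nu_j^{\boldsymbol\varepsilon}(dx)=\ell_{I_j}^{\varepsilon_j}(x+u_j)\,\nu_{j-1}^{\boldsymbol\varepsilon}(dx).$$

The measure $\nu_j^{\boldsymbol\varepsilon}$ is $\mathcal F_{r_j}$-measurable, and $\nu_k^{\boldsymbol\varepsilon}=\mathcal L^{\boldsymbol\varepsilon}$. We write $|\nu|$ for total mass.

*Step 1. Energy estimates.* Let $\lambda$ be an $\mathcal F_{r_{j-1}}$-measurable finite measure on $\operatorname{supp}\nu$, and let $J\subset I_j$ be an interval of length $\vartheta$. Lemmas 3.5 and 3.6(i) give

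$$\mathbb E\big[\langle\ell_J^\varepsilon(\cdot+u_j),\lambda\rangle^2\mid\mathcal F_{r_{j-1}}\big]\le\Theta_{r_{j-1}}\,\vartheta\,\mathcal E_{G_\vartheta}(\lambda).\tag{E.1}$$

We also have

$$1_{\{|x-x'|\le\rho\}}\le C\rho^{-d}\int1_{B(v,\rho)}(x)1_{B(v,\rho)}(x')\,dv\le C1_{\{|x-x'|\le2\rho\}}.$$

Apply (E.1), with $J=I_j$, to the restriction of $\nu_{j-1}^{\boldsymbol\varepsilon}$ to $B(v,\rho)$. Integrating over $v$ and using (3.5), we get

$$\mathbb E[\mathcal E_H(\nu_j^{\boldsymbol\varepsilon})\mid\mathcal F_{r_{j-1}}]\le\Theta_{r_{j-1}}\,\mathcal E_{H(\cdot/2)g}(\nu_{j-1}^{\boldsymbol\varepsilon})\tag{E.2}$$

for $H=1_{[0,\rho]}$. Taking mixtures and monotone limits extends this to every nonincreasing continuous $H:[0,\infty)\to[0,\infty]$.

Fix one $\Theta$ for which (E.1) and (E.2) hold for all $j$. For $m\ge1$ let $\Omega_j^m=\{\Theta_{r_i}\le m\text{ for all }0\le i<j\}$. Since $g(\rho/2)\le Cg(\rho)$, iteration gives

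$$\mathbb E[\mathcal E_H(\nu_j^{\boldsymbol\varepsilon});\Omega_j^m]\le Cm^j\,\mathcal E_{H(\cdot/2^j)g^j}(\nu).\tag{E.3}$$

The probability of the complement of $\Omega_j^m$ decays faster than any power of $m$. Taking $H=1$, we find

$$\mathbb P(|\nu_j^{\boldsymbol\varepsilon}|>v)\le Cm^kv^{-2}+\mathbb P((\Omega_j^m)^c).$$

With $m$ a small power of $v$, this shows that $|\nu_j^{\boldsymbol\varepsilon}|$ is bounded in $L^p$ for every $p<2$.

*Step 2. Convergence.* We show by induction on $j$ that $\langle\psi,\nu_j^{\boldsymbol\varepsilon}\rangle$ converges in probability for every continuous $\psi$. The case $j=0$ is trivial. Assume the claim for $j-1$, and let $\boldsymbol\varepsilon,\boldsymbol\varepsilon'\to0$ along arbitrary sequences. The event

$$\Omega'=\Omega_j^m\cap\big\{|\nu_{j-1}^{\boldsymbol\varepsilon}|+|\nu_{j-1}^{\boldsymbol\varepsilon'}|\le m^k\big\}$$

lies in $\mathcal F_{r_{j-1}}$. Its probability tends to one as $m\to\infty$, uniformly in $\boldsymbol\varepsilon$ and $\boldsymbol\varepsilon'$. Fix $m$, and put

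$$f(y)=1_{\Omega'}\big(\zeta_{\varepsilon_j}*(\psi\nu_{j-1}^{\boldsymbol\varepsilon})-\zeta_{\varepsilon_j'}*(\psi\nu_{j-1}^{\boldsymbol\varepsilon'})\big)(y-u_j).$$

Then $f$ is supported in a fixed ball and $\|f\|_1\le Cm^k$. By the induction hypothesis, $\int f\phi\,dy\to0$ in probability for every continuous $\phi$.

Divide $I_j$ into consecutive intervals $J_i$ of equal length $\vartheta$, and let $Y_i=\int_{J_i}dt\,\langle f,\mu_t\rangle$. Then

$$\sum_iY_i=1_{\Omega'}\langle\psi,\nu_j^{\boldsymbol\varepsilon}-\nu_j^{\boldsymbol\varepsilon'}\rangle.$$

By (E.1) and (E.3),

$$\sum_{|i-i'|\le1}\mathbb E|Y_iY_{i'}|\le3\sum_i\mathbb EY_i^2\le Cm^j\,\mathcal E_{G_\vartheta(\cdot/2^{j-1})g^{j-1}}(\nu).\tag{E.4}$$

The kernel on the right is at most $Cg^k$, and it tends to zero with $\vartheta$ wherever $g$ is finite. By dominated convergence, the right side of (E.4) tends to zero as $\vartheta\to0$.

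If $i'\ge i+2$ and $t_i=\max J_i$, then

$$|\mathbb EY_iY_{i'}|\le\|Y_i\|_{L^2}\int_{J_{i'}}d\tau\,\big\|\mathbb E[\langle f,\mu_\tau\rangle\mid\mathcal F_{t_i}]\big\|_{L^2}.$$

For fixed $\vartheta$, the integrand is bounded by Lemma 3.4(i) and tends to zero by Lemma 3.4(iv). Letting first $\boldsymbol\varepsilon,\boldsymbol\varepsilon'\to0$ and then $\vartheta\to0$, we see that $\sum_iY_i\to0$ in $L^2$. Since $m$ was arbitrary, the induction is complete.

Step 1 upgrades the convergence to $L^p$ for $p<2$. For $j=1$ the restriction to $\Omega'$ is unnecessary, and the convergence holds in $L^2$. The argument allows different mollifiers for $\boldsymbol\varepsilon$ and $\boldsymbol\varepsilon'$, so the limit does not depend on $\zeta$.

Using a countable dense set of functions $\psi$, we find a subsequence along which each $\nu_j^{\boldsymbol\varepsilon}$ converges weakly, almost surely, to a random measure $\nu_j$. Set $\mathcal L=\nu_k$. The support of $\mathcal L^{\boldsymbol\varepsilon}$ lies within distance $\varepsilon_j$ of the closed set $\mathcal R(I_j)-u_j$. Hence $\mathcal L$ is carried by $\mathcal M\cap\operatorname{supp}\nu$.

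*Step 3. Nontriviality.* The process $e^{Kt}M_t$ is a submartingale. Let $f=(\zeta_{\varepsilon_j}*\nu_{j-1}^{\boldsymbol\varepsilon})(\cdot-u_j)$. Lemma 3.4(iii) with $n=2$ gives

$$\mathbb E\big[|\nu_j^{\boldsymbol\varepsilon}|M_{r_j}\big]\ge c\int_{I_j}dt\,\mathbb E\langle f\otimes\zeta,\mu_t^2\rangle\ge c\,\mathbb E\big[\kappa_{r_{j-1}}|\nu_{j-1}^{\boldsymbol\varepsilon}|\big].$$

By Step 2, the same inequality holds between the two outer terms for $\nu_j$ and $\nu_{j-1}$. Since $\kappa_{r_{j-1}}>0$ on $\{M_{r_{j-1}}>0\}$, induction gives $\mathbb P(\nu_j\ne0,\ M_{r_j}>0)>0$ for every $j$. This proves Theorem 5.1(i), and with it the "if" part of Theorem 5.1(ii).

*Step 4. Sets of zero capacity.* For $d\le3$ only the empty set has zero $g^k$-capacity, so assume $d\ge4$. Theorem 4.1 and Lemma 3.6(iii) give, for $I\subset(r,T)$ and compact $E\subset B_R$,

$$\mathbb P(\mathcal R(I)\cap E\ne\varnothing\mid\mathcal F_r)\le\Theta_r\operatorname{Cap}_g(E).\tag{E.5}$$

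This extends to $\mathcal F_r$-measurable compact sets. Indeed, the union of the closed dyadic cubes of a given generation that meet such a set takes only finitely many values, and Lemma 3.6(ii) allows passage to the limit.

Fix a cube $D$. Let $\partial\mathbb T$ be the space of rays in its tree of dyadic subcubes, and let $\pi:\partial\mathbb T\to D$ be the natural map. Let $H$ be a finite product of kernels $g_\alpha$, possibly the empty product. Retain each vertex of generation $i\ge1$ independently with probability $H(2^{1-i})/H(2^{-i})$, and let $\mathcal Q_H$ be the set of rays whose vertices are all retained. By Lyons (1992), the probability that $\mathcal Q_H$ meets a closed set $\mathcal B\subset\partial\mathbb T$ is comparable to the capacity of $\mathcal B$ for the kernel $H(2^{-i})$, where $i$ is the last generation common to two rays. By Pemantle and Peres (1995, Theorem 3.1), the energy of a measure for this kernel is comparable to the $H$-energy of its image under $\pi$. Thus

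$$\mathbb P(\mathcal Q_H\cap\mathcal B\ne\varnothing)>0\quad\Longleftrightarrow\quad\operatorname{Cap}_H(\pi\mathcal B)>0.\tag{E.6}$$

We claim that if $E\subset D$ is compact and $\mathcal F_{r_{j-1}}$-measurable, then

$$\operatorname{Cap}_{Hg}(E)=0\ \text{a.s.}\quad\Longrightarrow\quad\operatorname{Cap}_H\big(E\cap(\mathcal R(I_j)-u_j)\big)=0\ \text{a.s.}\tag{E.7}$$

Take $\mathcal Q_H$ and $\mathcal Q_g$ independent, on an auxiliary probability space. Their intersection has the law of $\mathcal Q_{Hg}$, so by (E.6) it almost surely misses $\pi^{-1}E$. Applying (E.6) to $\mathcal Q_g$ gives $\operatorname{Cap}_g(E\cap\pi\mathcal Q_H)=0$ almost surely. By (E.5) and Fubini's theorem, $\mathcal R(I_j)-u_j$ almost surely misses $E\cap\pi\mathcal Q_H$. Applying (E.6) to $\mathcal Q_H$ now proves (E.7).

The set $\mathcal R(I_j)$ is $\mathcal F_{r_j}$-measurable, by right continuity of the filtration. We may therefore use (E.7) $k$ times, and obtain for deterministic compact $E$

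$$\operatorname{Cap}_{Hg^k}(E)=0\quad\Longrightarrow\quad\operatorname{Cap}_H(E\cap\mathcal M)=0\ \text{a.s.}\tag{E.8}$$

The case $H=1$ completes the proof of Theorem 5.1.

*Step 5. Proof of Theorem 5.2.* Recall that a ball in $\mathbb R^d$ has zero $g_\alpha$-capacity for $\alpha\ge d$. If $k(d-4)\ge d$, Theorem 5.1(ii) therefore gives $\mathcal M=\varnothing$ almost surely. Taking all shifts zero, and a union over intervals with rational endpoints, excludes $k$-multiple points.

If $k(d-4)<d$, let $\nu$ be Lebesgue measure on a ball, and let $\alpha_0=d-k(d-4)^+$. For $0<\alpha<\alpha_0$, the energy $\mathcal E_{g_\alpha g^k}(\nu)$ is finite, so Theorem 5.1(i) applies. By (E.3), lower semicontinuity and Fatou's lemma, $\mathcal E_{g_\alpha}(\mathcal L)<\infty$ almost surely. Hence $\dim\mathcal M\ge\alpha_0$ on $\{\mathcal L\ne0\}$. The reverse inequality is trivial for $d\le4$. For $d\ge5$, (E.8) with $H=g_{\alpha_0}$ gives $\operatorname{Cap}_{\alpha_0}(\mathcal M\cap B_R)=0$ almost surely for every $R$, and Frostman's lemma yields $\dim\mathcal M\le\alpha_0$. ∎
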